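\documentclass[11pt,onecolumn]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\newcommand{\im}{{\rm Im}\,}
\newcommand{\sth}{s_{\rm th}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mM}{\mathcal{M}}

\begin{document}
\title{\Large\bf Optimal constraints on the light-flavor resonances\\ from semilocal duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unitarized chiral amplitudes indicate that the semilocal duality in $\pi\pi$ scattering survives at large $N_C$ through cancellations between different resonances. We determine which cancellations are unavoidable, without using a unitarization model. First an exact inequality for the duality ratio $F_3^{21}$ is derived for any $N_C$, with massive pions and a finite energy cutoff. At large $N_C$ it requires a narrow scalar meson and leads to bounds on its width and mass. A bound connecting the duality with the spectral function sum rules is also given. We then obtain the exact joint range of the spin distributions behind all the ratios $F_n^{21}$ in the chiral and large $N_C$ limits. Analyticity, crossing and positivity leave the distributions with $n=0,1,2$ completely free. For $n=3$, with a sign condition on the high energy contribution that Regge behavior ensures, the range is $2\sigma-1\le F_3^{21}\le(3\sigma-1)/2$, where $\sigma$ is the scalar share of the moment. Every point of this range is approached by crossing symmetric amplitudes with nonnegative partial waves, so no further crossing relation can improve it.
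\end{abstract}

\section{Introduction}

Resonances with different quantum numbers are not independent of each other, since together they must build amplitudes with the correct crossing properties and high energy behavior. Such relations are particularly valuable for the light scalar mesons, whose fate at a large number of colors $N_C$~\cite{largenc} is difficult to infer from the data.

One relation of this kind is the semilocal duality in $\pi\pi$ scattering. Regge exchange with isospin two is suppressed, and the resonances are expected to cancel on average in the corresponding $t$-channel amplitude. The ratios $F_n^{21}$ were introduced in Ref.~\cite{Pelaez2011} to measure this cancellation, and it was argued there that a scalar $\bar qq$ component slightly above 1~GeV balances the $\rho(770)$ when $N_C$ grows. In the $U(3)$ chiral theory~\cite{Guo2012a,Guo2012b}, reviewed in Ref.~\cite{Guo2020}, one finds $|F_n^{21}|<0.3$ for $n=1,2,3$ at $N_C=3$ and small values over a wide range of $N_C$. The scalar and pseudoscalar spectral sum rules hold there at the level of 15\%. A dispersive study~\cite{Dai2018} assigns to the $f_2(1270)$ a role comparable to that of the $f_0(980)$. Each of these works relies on a parameterization of a few partial waves and on a prescription for their $N_C$ dependence. They do not settle whether scalars are necessary, or how much of the cancellation the higher spins can provide.

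General constraints on large $N_C$ pion scattering have meanwhile been obtained from positivity and the crossing relations known as null constraints~\cite{Albert2022,Fernandez2023}. In particular, the lowest null constraint limits the higher spin contributions in terms of the vector ones~\cite{Fernandez2023}. The geometry of such constraints at a fixed order is studied in Ref.~\cite{Chiang2022}, and the method has recently been extended to massive pions~\cite{Bocchia2026b} and form factors~\cite{Albert2026}. A bound derived from finitely many null constraints may, however, be strengthened by the infinitely many others. To show that it is optimal one needs actual amplitudes. The available ones are special closed forms~\cite{Albert2022,Fernandez2023} or numerical constructions~\cite{Haring2024,Bocchia2026a}.

In this note we first turn the duality condition into explicit inequalities for the scalar resonances. We then prove the main result: in the chiral and large $N_C$ limits, every set of spin distributions that passes the null constraints separately at each order is approached by a single sequence of consistent amplitudes. The crossing sum rules that we use are known. To our knowledge this converse, and the duality inequalities at finite cutoff, are new.

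\section{The theoretical setups of the semilocal duality}\label{sec.setup}

The amplitudes with definite isospin in the $t$ and $s$ channels are related by
\begin{equation}
T_t^{(1)}=\tfrac13T_s^{(0)}+\tfrac12T_s^{(1)}-\tfrac56T_s^{(2)}\,,\qquad
T_t^{(2)}=\tfrac13T_s^{(0)}-\tfrac12T_s^{(1)}+\tfrac16T_s^{(2)}\,.
\end{equation}
As in Ref.~\cite{Guo2020} we take $t=\sth=4m_\pi^2$, where $\nu=(s-u)/2$ equals $s$. Writing $\Lambda$ for the cutoff $\nu_{\rm max}$, the duality ratios are
\begin{equation}
F_n\equiv F_n^{21}=\frac{\int_{\sth}^{\Lambda}ds\,s^{-n}\,\im T_t^{(2)}(s,\sth)}{\int_{\sth}^{\Lambda}ds\,s^{-n}\,\im T_t^{(1)}(s,\sth)}\,.
\end{equation}
Let $r=\sth/s$ and let $\hat P_J=P_J\big(\frac{1+r}{1-r}\big)$ be the Legendre polynomial at $t=\sth$. From the partial waves $T_{IJ}$ we form the nonnegative densities
\begin{equation}
\omega_J=(2J+1)\hat P_J\times\begin{cases}\frac13\,\im T_{0J}\,,&J\ \text{even}\,,\\[2pt] \frac12\,\im T_{1J}\,,&J\ \text{odd}\,,\end{cases}
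\qquad \tilde\omega_J=\tfrac16(2J+1)\hat P_J\,\im T_{2J}\,.
\end{equation}
Then $\im T_t^{(1)}=\sum_J(\omega_J-5\tilde\omega_J)$ and $\im T_t^{(2)}=\sum_J[(-1)^J\omega_J+\tilde\omega_J]$ at $t=\sth$. The moments and the spin distributions are defined as
\begin{equation}\label{eq.mu}
\mu_J^{(n)}=\frac1\pi\int_{\sth}^{\Lambda}\frac{ds}{s^n}\,\omega_J(s)\,,\qquad
w_J^{(n)}=\frac{\mu_J^{(n)}}{\sum_{J'}\mu_{J'}^{(n)}}\,.
\end{equation}

At finite $N_C$ the only further input is the crossing sum rule of Refs.~\cite{PY2003,PY2005}, given as Eq.~(16) in Ref.~\cite{GM2011},
\begin{equation}\label{eq.py}
\int_{\sth}^\infty ds\,\mathcal I(s)=0\,,\qquad
\mathcal I(s)=\frac{\im T_t^{(1)}(s,\sth)-\im T_t^{(1)}(s,0)}{\sth\,s^2}-\frac{(2s-\sth)\,\im T_s^{(1)}(s,0)}{s^2(s-\sth)^2}\,.
\end{equation}
It equates the Froissart--Gribov and the forward representations of the $P$-wave scattering length. It presupposes the usual unsubtracted dispersion relation for $T_t^{(1)}$.

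In the chiral and large $N_C$ limits we adopt the framework of Refs.~\cite{Albert2022,Fernandez2023}. One function gives $T_t^{(2)}=\mM(s,u)$ and $T_t^{(1)}=\mM(s,t)-\mM(t,u)$, with $s+t+u=0$. We call $\mM$ \emph{admissible} if it is symmetric and meromorphic, vanishes at the origin and obeys the once subtracted dispersion relations
\begin{align}
\mM(s,u)&=\mM(0,u)+\sum_{i,J}g_{iJ}\,P_J\Big(1+\frac{2u}{m_i^2}\Big)\frac{s}{m_i^2-s}\,,\label{eq.fixu}\\
\mM(s,u)&=\mM(0,-t)+\sum_{i,J}(-1)^Jg_{iJ}\,P_J\Big(1+\frac{2t}{m_i^2}\Big)\Big[\frac{s}{m_i^2-s}+\frac{u}{m_i^2-u}+\frac{t}{m_i^2+t}\Big]\,,\label{eq.fixt}
\end{align}
with $m_i^2>0$ and $g_{iJ}\geq0$. The sums must converge absolutely for $u$, respectively $t$, in a neighborhood of zero. For such amplitudes
\begin{equation}
\mu_J^{(n)}=\sum_{m_i^2\le\Lambda}g_{iJ}\,m_i^{2-2n}\,,\qquad F_n=\sum_J(-1)^Jw_J^{(n)}\,.
\end{equation}
In QCD $\mM=(s+u)/F^2+\cdots$, with $F$ the pion decay constant. Eq.~\eqref{eq.fixu} then gives the Adler--Weisberger sum rule $\sum_{i,J}g_{iJ}/m_i^2=1/F^2$.

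The null constraints~\cite{Albert2022} arise as follows. At degree $p=n-1\geq2$ the Taylor series of $\mM$ has $\lfloor p/2\rfloor+1$ independent coefficients. Eq.~\eqref{eq.fixu} provides $p$ sum rules, which cover all of them. Their kernels are polynomials in $J(J+1)$ of degrees $0,\dots,p-1$. The coefficients of $(su)^jt^{p-2j}$ in Eq.~\eqref{eq.fixt}, with $1\le j\le\lfloor p/2\rfloor$, provide $\lfloor p/2\rfloor$ more. Their kernels are $(-1)^J$ times polynomials in $J(J+1)$ of degrees $p-2j$. All these kernels are linearly independent. Eliminating the Taylor coefficients therefore leaves a space $\mN_n$, of dimension $n-2$, of real sequences $f$ with
\begin{equation}\label{eq.null}
\sum_{i,J}f_J\,g_{iJ}\,m_i^{2-2n}=0\,,\qquad f_J=O(J^{2n-4})\,.
\end{equation}
They have $f_0=0$, because the pure scalar exchange
\begin{equation}\label{eq.scalar}
\frac{s}{m^2-s}+\frac{u}{m^2-u}
\end{equation}
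is admissible. For $n\le2$ we set $\mN_n=\{0\}$. For $n=3$, write the quadratic terms of $\mM$ as $a_{20}(s^2+u^2)+a_{21}su$. The kernels of $a_{20}$, $a_{21}$ and $2a_{20}-a_{21}$ are $1$, $J(J+1)$ and $2(-1)^J$, so that $\mN_3$ is spanned by
\begin{equation}\label{eq.K}
K_J=J(J+1)-2\big[1-(-1)^J\big]=0,\,-2,\,6,\,8,\,20,\dots
\end{equation}

\section{Scalar dynamics in the semilocal duality and spectral functions}\label{sec.scalar}

We start with arbitrary $N_C$ and $m_\pi$. Inserting the partial waves into Eq.~\eqref{eq.py} below the cutoff gives
\begin{equation}\label{eq.split}
\frac1\pi\sum_J\int_{\sth}^\Lambda\frac{ds}{s^3}\,K_J(r)\,\omega_J=Y-R\,,\qquad
K_J(r)=\frac{1-1/\hat P_J}{r}-\frac{[1-(-1)^J](2-r)}{(1-r)^2\hat P_J}\,,
\end{equation}
where the isotensor and the high energy contributions are
\begin{equation}
Y=\frac5\pi\sum_J\int_{\sth}^\Lambda\frac{ds}{s^3}\,K_J(r)\,\tilde\omega_J\,,\qquad R=\frac1\pi\int_\Lambda^\infty ds\,\mathcal I(s)\,.
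\end{equation}
The kernels reduce to Eq.~\eqref{eq.K} at $r=0$. For an admissible amplitude Eq.~\eqref{eq.split} is just the null constraint, with $Y=0$ and $R=\sum_{m_i^2>\Lambda}\sum_JK_Jg_{iJ}/m_i^4$. In general $K_0(r)=0$ and
\begin{equation}
K_1(r)=-\frac{2}{1-r^2}\,,\qquad K_2(r)=\frac{6}{1+4r+r^2}\,,\qquad K_3(r)=\frac{8+12r}{1+9r+9r^2+r^3}\,.
\end{equation}
Since $\hat P_J$ increases with $J$, one has $K_J(r)\ge K_2(r)$ for even $J\geq2$ and $K_J(r)\ge K_3(r)>0$ for odd $J\geq3$. Only the $P$ wave enters with a negative sign.

Let $\mS$, $\mE$ and $\mO$ be the sums of $\mu_J^{(3)}$ over $J=0$, even $J\geq2$ and odd $J$, respectively. Let $\mX$ be the corresponding moment of $\sum_J\tilde\omega_J$. Denote by $k_E$ the average of $K_2(r)$ with the weight that defines $\mE$, and by $k_V$ the average of $|K_1(r)|$ with the weight that defines $\mu_1^{(3)}$. Eq.~\eqref{eq.split} implies
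\begin{equation}\label{eq.EO}
k_E\,\mE\le k_V\,\mO+Y-R\,.
\end{equation}
On the other hand $F_3=(\mS+\mE-\mO+\mX)/(\mS+\mE+\mO-5\mX)$. Suppose that the denominator is positive and that the duality holds to accuracy $\epsilon$, i.e. $|F_3|\le\epsilon$. Then $\mS+\mE+\mX\ge\kappa\,\mO$ with $\kappa=(1-\epsilon)/(1+\epsilon)$. Together with Eq.~\eqref{eq.EO} this gives
\begin{equation}\label{eq.master}
\mS+\mX\ \ge\ (\kappa-\gamma)\,\mO+\frac{R-Y}{k_E}\,,\qquad \gamma=\frac{k_V}{k_E}\,.
\end{equation}
This inequality includes all partial waves and holds for any $N_C$.

The sign of $R$ follows from the Regge behavior on which the duality is based. Assume for $s\geq\Lambda$ that $\im T_t^{(1)}=\beta(t)(\alpha's)^{\alpha_0+\alpha't}$, with $\alpha_0<1$, $\alpha'\Lambda\geq1$ and $\beta(\sth)\geq\beta(0)>0$. Assume also that $\im T_s^{(1)}(s,0)\le C_R\,(s/\Lambda)\,\im T_t^{(1)}(\Lambda,0)$. Using $(\alpha's)^{\alpha'\sth}-1\geq\alpha'\sth\ln(s/\Lambda)$ we find
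\begin{equation}
R\ \ge\ \frac{\im T_t^{(1)}(\Lambda,0)}{\pi\Lambda^2}\left[\frac{\alpha'\Lambda}{(1-\alpha_0)^2}-C_R\,\frac{2-\sth/\Lambda}{(1-\sth/\Lambda)^2}\right].
\end{equation}
With $\alpha_0=0.467$, $\alpha'=0.889$~GeV$^{-2}$~\cite{Pelaez2011}, $m_\pi=140$~MeV and $\Lambda=2$~GeV$^2$, the bracket is positive for $C_R\le2.9$. At large $N_C$ one can take $C_R=2$, since $\im T_s^{(1)}\le2\,\im T_t^{(1)}$ in the absence of isotensor states. At $N_C=3$ the evaluation of Eq.~\eqref{eq.py} in Ref.~\cite{PY2003}, split at 1.42~GeV, also gives $R>0$.

In the standard large $N_C$ counting $\mO$ is of order $1/N_C$, while $\mX$, $Y$ and the two-meson continuum are of order $1/N_C^2$. For $R\geq0$, Eq.~\eqref{eq.master} therefore \emph{requires a narrow scalar meson below the cutoff} whenever $\epsilon<(1-\gamma)/(1+\gamma)$. If the $\rho$ is the lightest state with $J\geq1$, then $\gamma\le|K_1(r)|/K_2(r)$ at $r=\sth/M_\rho^2$. For $M_\rho=770$~MeV this gives $\gamma<0.525$, so that $\epsilon\le0.31$ is sufficient. If the lightest state with even $J\geq2$ lies at 1270~MeV, then $\gamma<0.407$ and $\epsilon\le0.42$ is sufficient. The criterion $|F_3|<0.3$ of Ref.~\cite{Guo2020} thus cannot be met by any tower of higher spin mesons alone.

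In the rest of this note we take both the chiral and the large $N_C$ limits, where $\gamma=1/3$. A scalar and a vector of mass $M$ and $\pi\pi$ width $\Gamma$ contribute to $\mu^{(3)}$ in proportion to $\frac13\Gamma/M^5$ and $\frac32\Gamma/M^5$, respectively. For $R\geq0$ and $\epsilon<1/2$, the states below the cutoff must then satisfy
\begin{equation}\label{eq.width}
\sum_S\frac{\Gamma_S}{M_S^5}\ \ge\ 3\,\frac{1-2\epsilon}{1+\epsilon}\,\sum_V\frac{\Gamma_V}{M_V^5}\,.
\end{equation}
At $\epsilon=0$ the coefficient is 3, while a cancellation between scalars and vectors alone needs $9/2$.

The scalar mass can be bounded without any assumption on $R$. Let the $\rho$ be the lightest state with $J\geq1$, with $M_\rho^2\le\Lambda$, and let $x_\rho$ be its share of the Adler--Weisberger sum. In the resonance chiral theory~\cite{Ecker1989} one has $x_\rho=G_V^2/F^2$. The null constraint gives $3\mE\le\mO+\mathcal V$, where $\mathcal V=\sum_{m_i^2>\Lambda}g_{i1}/m_i^4$. Suppose that no scalar below the cutoff is lighter than $\bar M$, where $M_\rho^2\le\bar M^2\le M_\rho^2+3\Lambda$. Then
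\begin{align}
\frac1{F^2}&\ge\bar M^2\mS+M_\rho^2(\mO+\mE)+\Lambda\mathcal V
\ge\bar M^2(\mS+\mE)+M_\rho^2\,\mO-(\bar M^2-M_\rho^2)\big(\mE-\tfrac13\mathcal V\big)\nonumber\\
&\ge\big[(\kappa-\tfrac13)\bar M^2+\tfrac43M_\rho^2\big]\,\mO\,.
\end{align}
Since $\mO\ge x_\rho/(F^2M_\rho^2)$, for $\epsilon<1/2$ this is possible only if
\begin{equation}\label{eq.mass}
\frac{\bar M^2}{M_\rho^2}\le\mathcal B\equiv\frac{(3-4x_\rho)(1+\epsilon)}{2x_\rho(1-2\epsilon)}\,.
\end{equation}
Hence, if $\mathcal B<1+3\Lambda/M_\rho^2$, there is a scalar below the cutoff with $M_S^2\le M_\rho^2\max(1,\mathcal B)$. Table~\ref{tab.mass} illustrates the bound for the two customary values of $G_V$.

\begin{table}[htbp]
\centering
\begin{tabular}{l|cccc}
\hline
 & $\epsilon=0$ & $\epsilon=0.1$ & $\epsilon=0.2$ & $\epsilon=0.3$\\
\hline
$G_V^2=F^2/2$ & 0.77 & 0.91 & 1.09 & 1.39\\
$G_V^2=F^2/3$ & 1.22 & 1.42 & 1.42 & 1.42\\
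\hline
\end{tabular}
\caption{Upper bounds in GeV on the lightest scalar mass from Eq.~\eqref{eq.mass}, for $M_\rho=0.77$~GeV and $\Lambda=2$~GeV$^2$, rounded upwards. The entries 1.42 are set by the cutoff.}\label{tab.mass}
\end{table}

The duality also restricts the spectral functions. Consider any number of scalar and pseudoscalar nonets below $\Lambda$, with the couplings $c_d$, $c_m$ and $d_m$ of Ref.~\cite{Ecker1989}. The scalars give $\mu_0^{(2)}=2\sum c_d^2/F^4$. From $w_0^{(2)}\le(1+F_2)/2$ and $\sum_J\mu_J^{(2)}\le1/F^2$ we get $\sum c_d^2\le F^2(1+F_2)/4$. Define $\zeta=4\sum c_dc_m/F^2$, which equals one if these states saturate the unsubtracted dispersion relation of the pion scalar form factor. Let $W_S$ be the integral of the scalar spectral function up to $\Lambda$, and $W_\pi$ the pion pole term in the pseudoscalar one. The Cauchy--Schwarz inequality, which also underlies the form factor bootstrap~\cite{Albert2026}, yields
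\begin{equation}
\frac{W_S}{W_\pi}=\frac{8\sum c_m^2}{F^2}\ \ge\ \frac{2\zeta^2}{1+F_2}\,.
\end{equation}
For $\zeta=1$ and $|F_2|\le0.3$, the pion can supply at most 65\% of the spectral sum rule $8\sum c_m^2=F^2+8\sum d_m^2$. The remainder must come from excited pseudoscalars.

\section{Large $N_C$ behaviors of the spin distributions and duality ratios}\label{sec.range}

So far only one null constraint has been used. We now determine what the complete set of crossing relations implies. Let $\mW_n$ be the set of probability distributions $(w_J)_{J\geq0}$ such that $\sum_Jf_Jw_J\le0$ for every $f\in\mN_n$ that is bounded from below. Thus $\mW_0$, $\mW_1$ and $\mW_2$ contain all distributions, and $\mW_3$ is defined by
\begin{equation}\label{eq.W3}
\sum_{J\geq2}K_Jw_J\le2w_1\,.
\end{equation}
By Eq.~\eqref{eq.null}, every admissible amplitude has $w^{(n)}\in\mW_n$ for $n\geq3$ and $\Lambda=\infty$. For $n=3$ this holds at any cutoff with $R\geq0$. The main result is the converse.

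\medskip\noindent
{\bf Theorem.} {\it Fix a cutoff $0<\Lambda\le\infty$, an integer $n_{\max}$, a number $\delta>0$ and arbitrary distributions $\bar w^{(n)}\in\mW_n$ for $0\le n\le n_{\max}$. There is an admissible rational amplitude, with all its poles below the cutoff, such that
\[
\sum_J\big|w_J^{(n)}-\bar w_J^{(n)}\big|<\delta\qquad\text{for all }0\le n\le n_{\max}\,.
\]
If all $\bar w_0^{(n)}$ vanish, the amplitude can be chosen without scalars.}
\medskip

We superpose simple amplitudes with coefficients of both signs. We first arrange that the spin distribution, summed over the masses, is the desired one. We then spread the amplitude over many mass scales, so that positivity at each mass can be restored at a vanishing relative cost. Until the last step $n$ is fixed, $p=n-1$ and $d=\max(n-2,0)=\dim\mN_n$. Sequences are indexed by $J\geq1$, and $f\cdot y=\sum_{J\geq1}f_Jy_J$.

\medskip\noindent{\it Step 1: the building blocks.}
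We use products of poles, as in Refs.~\cite{CaronHuot2021,Albert2022,Fernandez2023},
\begin{equation}
B(a,b)=\frac{ab}{(a-s)(b-u)}+\frac{ab}{(a-u)(b-s)}-2\,,\qquad 0<a\le b\,.
\end{equation}
Heine's expansion in the Legendre functions of the second kind reads
\begin{equation}\label{eq.heine}
\frac{z}{z-x}=\sum_{J\geq0}c_J(z)P_J(1+2x)\,,\qquad c_J(z)=2z(2J+1)Q_J(1+2z)\,.
\end{equation}
So $B(a,b)$ has the positive couplings $c_J(b/a)$ at $m^2=a$ and $c_J(a/b)$ at $m^2=b$. It is rational and bounded at large $s$ for fixed $u$ or $t$, hence admissible. Its moments of order $n$ are $a^{-p}v_J(b/a)$, with
\begin{equation}
v_J(z)=c_J(z)+z^{-p}c_J(1/z)\,.
\end{equation}
For ${\rm Re}\,\xi>0$ one has the standard series
\begin{equation}\label{eq.Q}
Q_J(\cosh\xi)=\frac{\sqrt\pi\,\Gamma(J+1)}{\Gamma(J+\frac32)}\,e^{-(J+1)\xi}\,{}_2F_1\big(\tfrac12,J+1;J+\tfrac32;e^{-2\xi}\big)\,,
\end{equation}
whose coefficients are positive. It gives $|Q_J(\cosh\xi)|\le Q_J(\cosh{\rm Re}\,\xi)$, that is
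\begin{equation}\label{eq.maj}
\Big|\frac{c_J(z)}{z}\Big|\le\frac{c_J(z_*)}{z_*}\,,\qquad z_*=\frac{|z|+|1+z|-1}{2}\,,\qquad z\in\mathbb C\setminus[-1,0]\,.
\end{equation}
It also gives $Q_J(\cosh\xi')\le e^{-(J+1)(\xi'-\xi)}Q_J(\cosh\xi)$ for $\xi'>\xi>0$, and consequently
\begin{equation}\label{eq.dom}
\lim_{J\to\infty}v_J(z)/v_J(z')=0\qquad\text{for }1\le z<z'\,.
\end{equation}
Let $Z$ be the set of numbers $2^\alpha$ with rational $\alpha\geq0$. Let $V\subset\ell^1$ be the space of finite real linear combinations of the sequences $v(z)$ with $z\in Z$.

\medskip\noindent{\it Step 2: there are no hidden sum rules.}
We claim that if $f$ is bounded from below and $f\cdot v(z)=0$ for all $z\in Z$, with absolutely convergent sums, then $f\in\mN_n$.

Put $\varphi(z)=\sum_{J\geq1}f_Jc_J(z)$ and $\Phi(x)=\sum_{J\geq1}|f_J|c_J(x)$. The latter is finite at $x=1/z$ for all $z\in Z$, hence for all $x>0$. By Eqs.~\eqref{eq.Q} and \eqref{eq.maj}, $\varphi$ is holomorphic outside $[-1,0]$ and is $O(1/z)$ at infinity. It determines $f$, because $c_J(z)$ begins with a nonzero multiple of $z^{-J}$ at infinity. The hypothesis reads
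\begin{equation}\label{eq.refl}
\varphi(z)=-z^{-p}\varphi(1/z)
\end{equation}
on $Z$, and by the identity theorem it holds on $\mathbb C\setminus(-\infty,0]$. Since $p$ is an integer, the right-hand side is holomorphic across $(-1,0)$. Therefore $\varphi$ extends to a single-valued holomorphic function on $\mathbb C\setminus\{0,-1\}$, and Eq.~\eqref{eq.refl} shows that $\varphi=O(z^{-d})$ at the origin. If $f_J\geq-C$ with $C\geq0$, then $|f_J|\le f_J+2C$. As $\sum_{J\geq0}c_J(x)=1$, we obtain
\begin{equation}\label{eq.Phi}
\Phi(x)=O(x^{-d})\qquad\text{for }x\to0^+\,.
\end{equation}

Let $U$ be the vector space of all sequences that annihilate $V$, with absolutely convergent sums, and obey Eq.~\eqref{eq.Phi}. We have just shown that $f\in U$. For any element of $U$ the continuation above applies, and near $z=-1$ Eq.~\eqref{eq.maj} gives $|\varphi(z)|\le C'z_*^{-d-1}$. There $2z_*\geq|z|-|{\rm Re}\,z|\geq({\rm Im}\,z)^2/4$, so that $\varphi=O(|{\rm Im}\,z|^{-2d-2})$. Apply the mean value inequality to the subharmonic function $\ln|\varphi|$ on the disc of radius $\varrho=|1+z|/2$ around $z$. The mean of $-\ln|{\rm Im}\,z'|$ over any disc of radius $\varrho$ is at most $-\ln\varrho$ plus a constant. Hence $\varphi=O(|1+z|^{-2d-2})$, and the singularity at $-1$ is at most a pole. On the line $z=-1-x$ with $x>0$ one has $z_*=x$, so its order is at most $d+1$. It follows that
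\begin{equation}
\varphi(z)=\frac{A(z)}{z^d(1+z)^{d+1}}\,,
\end{equation}
with $A$ a polynomial of degree at most $2d$. If $d=0$, then $A=0$, because Eq.~\eqref{eq.refl} forces $\varphi(1)=0$. If $d\geq1$, Eq.~\eqref{eq.refl} becomes $A(z)=-z^{2d}A(1/z)$, which leaves $d$ free coefficients. Thus $\dim U\le d$.

Finally $\mN_n\subset U$. Its elements annihilate $V$ because the blocks are admissible. They obey Eq.~\eqref{eq.Phi} because $f_J=O(J^{2d})$, while the Taylor coefficients of Eq.~\eqref{eq.heine} give $\sum_J\binom Jl\binom{J+l}{l}c_J(x)=x^{-l}$. Since $\dim\mN_n=d$, we conclude that $U=\mN_n$, which proves the claim. For instance, the only solution for $n=3$ is, up to a factor, $\varphi=(1-z)/[z(1+z)]$, and it corresponds to $f=K$.

\medskip\noindent{\it Step 3: approximation of the spin distribution.}
Let $V_+$ be the cone of nonnegative sequences in $V$ and let $\bar y=(\bar w^{(n)}_J)_{J\geq1}$. We claim that $\bar y$ lies in the $\ell^1$ closure of $V_+$. Otherwise the Hahn--Banach theorem provides a bounded sequence $\eta$ with $\eta\cdot y\geq0$ on $V_+$ and $\eta\cdot\bar y<0$.

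Let $E$ be the set of sequences bounded in modulus by a multiple of some $v(z)$ with $z\in Z$. By Eq.~\eqref{eq.dom} it is a vector space containing $V$, and each of its elements is dominated by an element of $V$. By the M.~Riesz extension theorem, the functional $y\mapsto\eta\cdot y$ on $V$ extends to a linear functional $\mathcal L$ on $E$ that is nonnegative on nonnegative sequences. Let $\lambda_J\geq0$ be its values on the unit sequences.

For $y\in V$, choose $z'\in Z$ larger than all the arguments that occur in $y$. By Eq.~\eqref{eq.dom}, the part of $y$ with $J>J_0$ is bounded in modulus by $o(1)\,v(z')$ as $J_0\to\infty$. The value of $\mathcal L$ on this part therefore tends to zero, and $\mathcal L(y)=\lambda\cdot y$. So $f=\lambda-\eta$ is bounded from below and annihilates every $v(z)$, with absolutely convergent sums. By Step~2 we have $f\in\mN_n$, and the definition of $\mW_n$ gives $f\cdot\bar y\le0$. Then $\eta\cdot\bar y=\lambda\cdot\bar y-f\cdot\bar y\geq0$, which is a contradiction.

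\medskip\noindent{\it Step 4: positivity at every mass.}
Take $y\in V_+$ close to $\bar y$. Finitely many elements of $Z$ are integer powers of a common $q>1$, so that $y=\sum_{j=0}^{D-1}h_j\,v(q^j)$ with real $h_j$. By Eq.~\eqref{eq.dom} there is a constant $H>0$ with
\begin{equation}\label{eq.H}
\sum_{j=0}^{D-1}j\,|h_j|\,v_J(q^j)\le H\,v_J(q^D)\qquad\text{for all }J\geq1\,.
\end{equation}
For a positive integer $L$ put $\chi_k=\max(L-|k|,0)$. Put $\theta_k=1$ for $|k|\le L+D$ and $\theta_k=0$ otherwise. Consider the finite sum
\begin{equation}
\mM_L=\frac1{L^2}\sum_{k\in\mathbb Z}q^{kp}\bigg[\chi_k\sum_{j=0}^{D-1}h_j\,B(q^k,q^{k+j})+H\,\theta_k\,B(q^k,q^{k+D})\bigg]\,.
\end{equation}
Its couplings at $m^2=q^k$ are given for $J\geq1$ by
\begin{align}
L^2q^{-kp}g_{kJ}={}&\chi_k\,y_J+\sum_{j=0}^{D-1}h_j(\chi_{k-j}-\chi_k)\,q^{-jp}c_J(q^{-j})\nonumber\\
&+H\big[\theta_k\,c_J(q^D)+\theta_{k-D}\,q^{-Dp}c_J(q^{-D})\big]\,.
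\end{align}
The first and third terms are nonnegative. The second vanishes unless $-L\le k\le L+D$, and in this range the third equals $Hv_J(q^D)$. Since $|\chi_{k-j}-\chi_k|\le j$, Eq.~\eqref{eq.H} shows that $g_{kJ}\geq0$ for all $k$ and all $J\geq1$. As $\sum_k\chi_k=L^2$, the moments summed over all poles are
\begin{equation}
\mu_J^{(n)}=y_J+\frac{H(2L+2D+1)}{L^2}\,v_J(q^D)\,,
\end{equation}
and they converge to $y$ in $\ell^1$ as $L\to\infty$. We remove all the scalar couplings by adding real multiples of Eq.~\eqref{eq.scalar}, which does not affect $J\geq1$. We then add one scalar with the moment $\bar w_0^{(n)}$. The result is an admissible rational amplitude $\mM^{[n]}$ whose distribution $w^{(n)}$ is as close to $\bar w^{(n)}$ as we wish.

\medskip\noindent{\it Step 5: all the moments at once.}
Form the admissible amplitude
\begin{equation}
\mM(s,u)=\sum_{k=0}^{n_{\max}}\tau^{2k-k^2}\,\mM^{[k]}(\tau^{2k}s,\tau^{2k}u)\,,\qquad\tau>0\,.
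\end{equation}
The moments of order $n$ of $\mM^{[k]}$ enter with the factor $\tau^{2k-k^2+2k(n-1)}=\tau^{n^2-(n-k)^2}$. As $\tau\to\infty$, the distribution $w^{(n)}$ of $\mM$ therefore tends to that of $\mM^{[n]}$, for every $n\le n_{\max}$. Fix a large $\tau$. A common rescaling of the masses leaves all the distributions unchanged and moves the finitely many poles below the cutoff. This completes the proof. \hfill$\square$

\medskip
The range of the duality ratios can now be read off. Let $\sigma_n=w_0^{(n)}$ be the scalar share and $o_n$ the total share of the odd spins, so that $F_n=1-2o_n$. For $n\le2$ the only restriction is $0\le o_n\le1-\sigma_n$. For $n=3$, Eq.~\eqref{eq.W3} implies $3(1-\sigma_3-o_3)\le o_3$. Every value with $\frac34(1-\sigma_3)\le o_3\le1-\sigma_3$ occurs in $\mW_3$ already for spins $J\le2$. The amplitudes of the theorem have $R=0$. Hence, at any finite cutoff, the closure of the joint range of $(\sigma_n,F_n)_{n=0,\dots,3}$ over the admissible amplitudes with $R\geq0$ is \emph{exactly}
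\begin{equation}\label{eq.range}
2\sigma_n-1\le F_n\le1\quad(n=0,1,2)\,,\qquad 2\sigma_3-1\le F_3\le\frac{3\sigma_3-1}{2}\,,\qquad 0\le\sigma_n\le1\,.
\end{equation}

Exact duality for $n=3$ is thus compatible with precisely the scalar shares $1/3\le\sigma_3\le1/2$, and the coefficient in Eq.~\eqref{eq.width} cannot be increased. In contrast, $F_0$, $F_1$ and $F_2$ can be arbitrarily small together in an amplitude without any scalar. The cancellations found for these ratios in Refs.~\cite{Pelaez2011,Guo2020,Dai2018} constrain the scalars only in combination with further input on the spectrum.

The theorem also fixes a boundary of the space of low energy constants. For $\Lambda=\infty$ one has $a_{21}/a_{20}=2(1-F_3)$. Without scalars, the constraint~\eqref{eq.K} used in Ref.~\cite{Fernandez2023} gives $a_{21}/a_{20}\geq3$. The single-mass model of that reference, which is $B(a,a)$ with its scalar removed, reaches only $1/(1-\ln2)\simeq3.26$. By the theorem the true infimum is 3. More generally, null constraints of other orders never improve the bounds that $\mW_n$ sets on the average of a bounded function of the spin.

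\section{Summary and conclusions}

We have studied the semilocal duality in $\pi\pi$ scattering without a unitarization model and without truncating the partial waves. The inequality~\eqref{eq.master} holds for any $N_C$, pion mass and cutoff. At large $N_C$, with the physical $\pi$ and $\rho$ masses and Regge behavior above 2~GeV$^2$, the condition $|F_3^{21}|<0.3$ forces a narrow scalar below 1.42~GeV. The scalar that survives at large $N_C$ in the unitarized chiral amplitudes is therefore required by the duality itself. In the chiral limit we have bounded the scalar widths and the lightest scalar mass, and related $F_2^{21}$ to the spectral function sum rules.

The main result is the exact joint range of the spin distributions in the chiral and large $N_C$ limits, which reduces to Eq.~\eqref{eq.range} for the four ratios used in phenomenology. Its optimality refers to the admissible amplitudes defined in Sec.~\ref{sec.setup}. The amplitudes that approach the boundary have infinitely many spins at each mass and extend over a wide range of masses, so they are not models of QCD. Additional input, such as linear Regge trajectories, may narrow the range. We do not claim optimality for the mass bound or for massive pions. The inequalities also do not tell which of the $N_C=3$ poles evolves into the required scalar. They can be confronted with lattice determinations of the scalar and vector masses and widths at several values of $N_C$.

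\end{document}
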